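\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRge}{\mathbb{R}_{\geq 0}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Cur}{\mathrm{Cur}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Qrel}{Q_{\mathrm{rel}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}

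\begin{document}

\title{Mapping cones and abelian CS/WZW-type correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwilliam, Rabinovich, and Williams attached a factorization algebra to every free Batalin-Vilkovisky theory that is topological normal to a boundary and carries a local boundary condition.
They proved that it restricts to the bulk observables on the interior and pushes forward to the observables of the boundary condition.
We give a shorter proof, which treats the classical and quantum cases at once.
The mapping cone of the linear comparison map is the complex of compactly supported fields with no boundary condition, and the fundamental theorem of calculus contracts that complex.
We also verify the local-to-global axiom directly, without describing any completed tensor product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

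\section{Introduction}

A compactly supported one-form on the real line has a compactly supported primitive only when its integral vanishes.
On the closed half-line it always has one, because the primitive is free to be nonzero at the endpoint.
A boundary condition takes away part of this freedom, and cohomology reappears in exactly the amount taken away.

In this paper we show that this observation, with one elementary integral, proves the bulk-boundary correspondence of Gwilliam, Rabinovich, and Williams \cite{GRW}.
Their theorem concerns free field theories in the Batalin-Vilkovisky (BV) formalism, and its best known instance is the perturbative abelian Chern-Simons/Wess-Zumino-Witten (CS/WZW) correspondence, whose physical origin is \cite{Witten}.
We state that instance first.
The general result is Theorem~\ref{thm: general}.

\subsection{The model case}

Let $\Sigma$ be a Riemann surface, let $M=\RRge\times\Sigma$ with interior $\mathring M$, and let $\pi\colon M\to\Sigma$ be the projection.
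Fix a level $\kappa$.
Costello and Gwilliam \cite{CG} construct the quantum observables $\Obs^\q_{CS}$ of abelian Chern-Simons theory on $\mathring M$ and the chiral currents $\Cur^\q_{WZW}$ on $\Sigma$.
Chern-Simons fields whose boundary values have type $(1,\bullet)$ give a third factorization algebra $\Obs^\q_{CS/WZW}$, defined on all of $M$.

\begin{thm}[\cite{GRW}]
\label{thm: model}
There are an isomorphism and a quasi-isomorphism of factorization algebras
\[
\Obs^\q_{CS}\cong \Obs^\q_{CS/WZW}\big|_{\mathring M}
\qquad\text{and}\qquad
\Cur^\q_{WZW}\xrightarrow{\ \simeq\ }\pi_*\Obs^\q_{CS/WZW}.
\]
\end{thm}

The content lies in the second map.
To build it, extend a current $a$ into the bulk as $fa$, where $f$ is a cutoff in the normal coordinate with $f(0)=1$.
Every compactly supported field is uniquely the sum of some $fa$ and a field obeying the boundary condition.
In this splitting the differential is triangular, and its off-diagonal entry $I$ is the comparison map.
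So the unconstrained fields \emph{are} the mapping cone of $I$, and we have just seen why they are contractible.

\subsection{Relation to earlier work}

The proof in \cite[\S4]{GRW}, which also appears in the thesis \cite{RabThesis}, builds a deformation retraction by hand.
It writes down three maps $\mathbb I,\mathbb P,\mathbb K$, checks two boundary conditions and four identities, and extends the retraction to symmetric powers.
Up to signs, our $I$ is their $\mathbb I$, and the integral in Lemma~\ref{lem: pairing} is also theirs.
Identifying the cone removes the rest: we construct no inverse and no homotopy compatible with the boundary condition, and we never compute that $I$ is a cochain map.
Remark~\ref{rmk: blocks} explains where their formulas come from.

That the observables form a factorization algebra is deduced in \cite{GRW} from an appendix identifying the completed tensor powers of the constrained fields with spaces of sections on $M^m$.
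We follow the strategy of \cite[\S6.5]{CG}, a partition of unity on $M^m$, but we assemble the partition from product functions, using the textbook formula in the proof of \cite[Theorem 2.13]{Rudin}.
It then acts on tensor powers by functoriality, and no such identification is needed.

The homological tools are standard.
Lemma~\ref{lem: cone} is a form of the exact sequence of a pair (cf.\ \cite[\S6]{BT}).
It is a compactly supported counterpart of the homotopy pullback picture that Rabinovich offers as motivation in \cite[\S1]{RabCorr}.
That paper proves a classical correspondence for interacting theories by deformation retractions and homotopy transfer.
Benini, Grant-Stuart, and Schenkel \cite{BGS} prove a Lorentzian analogue of Theorem~\ref{thm: model} in algebraic quantum field theory.
The class of theories under study goes back to Butson and Yoo \cite{BY}.

\subsection{Outline of the paper}

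Section~\ref{sec: theories} recalls the field theories.
Section~\ref{sec: algebras} recalls their observables and proves that they form factorization algebras.
Section~\ref{sec: main} proves the general correspondence, and Section~\ref{sec: apps} deduces Theorem~\ref{thm: model}.
We take definitions from \cite{GRW} but use none of its results.

\section{Free bulk-boundary theories}
\label{sec: theories}

\subsection{Conventions}

We work in the setting of \cite[Appendices B and C]{CG}, over $\RR$ or $\mathbb C$.
Spaces of compactly supported sections are convenient vector spaces, linear maps are bounded, and $\otimes$ is the completed bornological tensor product.
We need the following standard facts.
\begin{itemize}
\item Bounded linear maps out of $V_1\otimes\cdots\otimes V_m$ correspond to bounded multilinear maps out of $V_1\times\cdots\times V_m$. A bounded set of compactly supported sections is supported in a single compact set.
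\item Convenient vector spaces embed in the abelian category of differentiable vector spaces, by an additive functor preserving countable direct sums. Filtered colimits in that category are exact.
\end{itemize}
\v{C}ech complexes and cohomology are formed in differentiable vector spaces.
Thus a complex with a bounded contracting homotopy is acyclic.
So is a union of subcomplexes $0=C_{-1}\subset C_0\subset C_1\subset\cdots$ in which each $C_m/C_{m-1}$ is acyclic.

A shift by $\pm1$ reverses the sign of the differential.
A pairing $\omega$ on a complex $(W,d)$ is \textbf{invariant} if $\omega(dw_1,w_2)+(-1)^{|w_1|}\omega(w_1,dw_2)=0$.

\subsection{Definitions}

Let $M_\del$ be a manifold without boundary.
As in \cite[\S4]{GRW}, we work on $M=\RRge\times M_\del$, with normal coordinate $t$ and projection $\pi\colon M\to M_\del$.
Remark~\ref{rmk: collar} treats other manifolds.
A script letter denotes the sections of a bundle, and a subscript $c$ denotes compact support.

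\begin{dfn}
\label{dfn: theory}
A \textbf{free bulk-boundary theory} on $M$ is specified by
\begin{itemize}
\item a graded vector bundle $E_\del\to M_\del$ of finite total rank, with a differential operator $Q_\del$ of degree $1$ and square zero;
\item a graded skew-symmetric bundle map $E_\del\otimes E_\del\to\mathrm{Dens}_{M_\del}$ of degree $0$, whose integral $\ip{\cdot,\cdot}_\del$ is an invariant pairing on $\sE_{\del,c}$; and
\item a graded isotropic subbundle $L\subset E_\del$ with $Q_\del\sL\subset\sL$.
\end{itemize}
\end{dfn}

In \cite{GRW} the complexes are also elliptic, the pairing is nondegenerate, and $L$ has half the rank of $E_\del$.
We will not need these hypotheses.

The sheaf $\sE$ of fields consists of the de Rham forms in $t$ with values in $\sE_\del$.
We write a field as $e=u+\dt\,v$, where $u$ and $v$ are $t$-dependent sections of $E_\del$, and we write a dot for the $t$-derivative.
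The differential and the pairing on compactly supported fields are
\begin{align}
Q(u+\dt\,v)&=Q_\del u+\dt\,(\dot u-Q_\del v), \label{eq: Q}\\
\ip{e_1,e_2}&=\int_0^\infty\!\big(\ip{v_1,u_2}_\del+(-1)^{|u_1|}\ip{u_1,v_2}_\del\big)\,\dt
=\int_0^\infty\!\big(\ip{v_1,u_2}_\del-\ip{v_2,u_1}_\del\big)\,\dt. \label{eq: pairing}
\end{align}
The pairing is skew-symmetric of degree $-1$.
Invariance of $\ip{\cdot,\cdot}_\del$ gives Green's formula
\[
\ip{Qe_1,e_2}+(-1)^{|e_1|}\ip{e_1,Qe_2}
=\int_0^\infty\frac{\dd}{\dt}\ip{u_1,u_2}_\del\,\dt=-\ip{u_1(0),u_2(0)}_\del .
\]
The boundary condition cuts out the subcomplex
\[
\sE_\sL=\{u+\dt\,v\in\sE : u(0)\in\sL\}.
\]
Since $L$ is isotropic, the pairing is invariant on $\sE_{\sL,c}$.

\section{The three factorization algebras}
\label{sec: algebras}

\subsection{Observables}

All the observables come from one construction.
Given a complex $(W,d)$ with an invariant skew-symmetric pairing $\omega$ of degree $-1$, put
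\[
\Obs^\cl(W)=\big(\Sym(W[1]),\,d\big),\qquad
\Obs^\q(W)=\big(\Sym(W[1])[\hbar],\,d+\hbar\Delta\big).
\]
Here $d$ is extended from $W[1]$ as a derivation.
The BV Laplacian $\Delta$ is the second-order operator that vanishes on $\Sym^{\leq1}$ and sends $w_1w_2$ to $(-1)^{|w_1|}\omega(w_1,w_2)$, with $|w_1|$ the degree in $W$.
In other words, $\Obs^\q(W)$ is the Chevalley-Eilenberg chain complex of the Heisenberg extension defined by $\omega$.
A cochain map preserving the pairings induces a cochain map on both kinds of observables.

For the boundary, choose any graded complement $L^\perp$ to $L$ in $E_\del$.
For $a\in\sL^\perp$, write
\[
Q_\del a=Q_\perp a+\Qrel a,\qquad Q_\perp a\in\sL^\perp,\quad \Qrel a\in\sL .
\]
Then $(\sL^\perp,Q_\perp)$ is the quotient complex $\sE_\del/\sL$.
We give $\sL^\perp_c[-1]$ the pairing
\begin{equation}
\label{eq: mu}
\mu(a,b)=\tfrac12\big(\ip{b,\Qrel a}_\del-\ip{a,\Qrel b}_\del\big).
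\end{equation}
Its invariance is a by-product of Lemmas~\ref{lem: cone} and~\ref{lem: pairing}, whose proofs do not use it.

\begin{rmk}
\label{rmk: mu}
The formula in \cite{GRW} is $-\ip{a,\Qrel b}_\del$.
Ours is its skew-symmetric part, which is all that $\Delta$ can see.
When $L^\perp$ is isotropic the two agree, by invariance of $\ip{\cdot,\cdot}_\del$.
\end{rmk}

\begin{dfn}
For $\star\in\{\cl,\q\}$, the \textbf{bulk}, \textbf{boundary}, and \textbf{bulk-boundary observables} are
\begin{align*}
\Obs^\star_\sE(U)&=\Obs^\star\big(\sE_c(U)\big) &&\text{for open } U\subset\mathring M,\\
\Obs^\star_\sL(U)&=\Obs^\star\big(\sL^\perp_c(U)[-1]\big) &&\text{for open } U\subset M_\del,\\
\Obs^\star_{\sE,\sL}(U)&=\Obs^\star\big(\sE_{\sL,c}(U)\big) &&\text{for open } U\subset M.
\end{align*}
\end{dfn}

Each is a prefactorization algebra whose structure maps extend by zero and then multiply.
These are cochain maps because sections with disjoint supports pair to zero.
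Since $\Sym$ takes direct sums to tensor products, the observables on a disjoint union of two opens are the tensor product of those on the two pieces (over polynomials in $\hbar$ in the quantum case).

\subsection{The local-to-global axiom}

An open cover $\{U_i\}$ of $U$ is a \textbf{Weiss cover} if every finite subset of $U$ lies in some $U_i$.
A prefactorization algebra $\cF$ is a \textbf{factorization algebra} if, for every such cover, the augmented \v{C}ech complex
\begin{equation}
\label{eq: cech}
\bigoplus_{p\geq0}\ \bigoplus_{i_1,\dots,i_p}\cF(U\cap U_{i_1}\cap\cdots\cap U_{i_p})[p]
\end{equation}
is acyclic \cite[\S6.1]{CG}.
Restriction to an open set and pushforward preserve this property, the latter because preimages of Weiss covers are Weiss covers.

\begin{thm}
\label{thm: weiss}
The bulk, boundary, and bulk-boundary observables, classical and quantum, are factorization algebras.
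\end{thm}

\begin{proof}
Let $\sW$ be $\sE_c$, $\sL_c^\perp[-1]$, or $\sE_{\sL,c}$.
Filtering \eqref{eq: cech} by symmetric degree removes $\Delta$.
Each $\Sym^m$ occupies finitely many internal degrees, so a further finite filtration removes $d$.
Averaging over permutations makes $\Sym^m$ a natural summand of the $m$th tensor power.
It therefore suffices to contract the \v{C}ech differential $\delta$ for the functor $O\mapsto\sW(O)^{\otimes m}$.
For $m=0$, inserting a fixed index does this, so let $m\geq1$.

For a function $\theta$, write $\theta^{\boxtimes m}=\theta(x_1)\cdots\theta(x_m)$.
By the Weiss property, each point of $U^m$ has a neighborhood on which $\theta^{\boxtimes m}=1$, for some $i$ and some $\theta\in C^\infty_c(U_i)$.
Cover $U^m$ by countably many such neighborhoods, with functions $\theta_j\in C_c^\infty(U_{i(j)})$, and set
\[
\chi_j=\theta_j^{\boxtimes m}\prod_{k<j}\big(1-\theta_k^{\boxtimes m}\big),
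\qquad\text{so that}\qquad
\sum_{j\leq n}\chi_j=1-\prod_{k\leq n}\big(1-\theta_k^{\boxtimes m}\big).
\]
On a compact subset of $U^m$, all but finitely many $\chi_j$ vanish, and their sum is $1$.

When expanded, $\chi_j$ is a finite sum of terms $\pm\theta^{\boxtimes m}$ with $\theta\in C_c^\infty(U_{i(j)})$.
Multiplication by such a $\theta$ respects the boundary condition, so it maps $\sW(O)$ to $\sW(U_{i(j)}\cap O)$ for each open $O\subset U$.
Taking tensor powers gives maps
\[
\chi_j\colon\sW(O)^{\otimes m}\to\sW(U_{i(j)}\cap O)^{\otimes m}
\]
that commute with extension by zero.
The algebraic tensor power injects into sections over $O^m$, and there $\chi_j$ acts by pointwise multiplication.
Hence all but finitely many $\chi_j$ kill $w_1\otimes\cdots\otimes w_m$, uniformly for $w_1,\dots,w_m$ in a bounded set, and $\sum_j\chi_j$ fixes this tensor.
By the universal property of $\otimes$, the $\chi_j$ together define a bounded map into the direct sum over $j$, and $\sum_j\chi_j=\id$.
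Now the usual formula
\[
s(\sigma_{i_1\cdots i_p})=\sum_j(\chi_j\sigma)_{i(j)\,i_1\cdots i_p},
\]
in which subscripts label the summands of \eqref{eq: cech}, gives $\delta s+s\delta=\sum_j\chi_j=\id$.
\end{proof}

\section{The main theorem}
\label{sec: main}

The following statement comprises both main theorems of \cite[\S4]{GRW}.

\begin{thm}
\label{thm: general}
For every free bulk-boundary theory, every complement $L^\perp$, and $\star\in\{\cl,\q\}$, there are
\begin{enumerate}
\item an isomorphism $\Obs^\star_{\sE,\sL}\big|_{\mathring M}\cong\Obs^\star_\sE$ of factorization algebras on $\mathring M$, and
\item a quasi-isomorphism $\Obs^\star_\sL\to\pi_*\Obs^\star_{\sE,\sL}$ of factorization algebras on $M_\del$.
\end{enumerate}
\end{thm}

Fix $f\in C_c^\infty(\RRge)$ with $f(0)=1$.
Given an open $U\subset M_\del$, abbreviate
\[
N=\sL^\perp_c(U),\qquad F_\sL=\sE_{\sL,c}(\RRge\times U),\qquad F=\sE_c(\RRge\times U).
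\]
No boundary condition is imposed in $F$.
For $a\in N$, define
\begin{equation}
\label{eq: I}
Ia=Q(fa)-fQ_\perp a=f\,\Qrel a+\dt\,\dot f a .
\end{equation}
This lies in $F_\sL$, because $\Qrel a\in\sL$.

\begin{lmm}
\label{lem: cone}
The map $I\colon N[-1]\to F_\sL$ is a cochain map. Its mapping cone is $F$, which is contractible.
\end{lmm}

\begin{proof}
A field $u+\dt\,v$ differs from $fa$ by an element of $F_\sL$ exactly when $a$ is the $L^\perp$-component of $u(0)$.
So $(e,a)\mapsto e+fa$ is an isomorphism of graded spaces $F_\sL\oplus N\cong F$, bounded in both directions.
By \eqref{eq: I}, the differential of $F$ becomes
\[
\begin{pmatrix}Q&I\\0&Q_\perp\end{pmatrix}.
\]
This matrix squares to zero, so $I$ is a cochain map, and the matrix is by definition the differential of its cone.

Set $h(u+\dt\,v)=-\int_t^\infty v(r)\,\dd r$.
This is a bounded operator on $F$, since it preserves the fields supported in $[0,T]\times C$ for every $T$ and every compact $C\subset U$.
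By \eqref{eq: Q},
\[
Qh(u+\dt\,v)=\dt\,v-\int_t^\infty Q_\del v\,\dd r,
\qquad
hQ(u+\dt\,v)=u+\int_t^\infty Q_\del v\,\dd r,
\]
and so $Qh+hQ=\id$.
\end{proof}

\begin{lmm}
\label{lem: pairing}
For $a,b\in N$, we have $\ip{Ia,Ib}=\mu(a,b)$.
\end{lmm}

\begin{proof}
By \eqref{eq: pairing} and \eqref{eq: I},
\[
\ip{Ia,Ib}=\big(\ip{a,\Qrel b}_\del-\ip{b,\Qrel a}_\del\big)\int_0^\infty f\dot f\,\dt ,
\]
and the integral is $-f(0)^2/2=-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
The boundary condition is vacuous on opens in $\mathring M$, which gives (1).

By the two lemmas, $I$ induces a cochain map $\Sym(I)\colon\Obs^\star_\sL(U)\to\Obs^\star_{\sE,\sL}(\RRge\times U)$.
It commutes with products and with extension by zero, so it is a map of factorization algebras.

To see that its cone is acyclic, filter by symmetric degree.
This removes $\Delta$, so we need only show that each $\Sym^m(I)$ is a quasi-isomorphism.
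By averaging, $\Sym^m(I)$ is a direct summand of a shift of $I^{\otimes m}$.
In turn, $I^{\otimes m}$ is a composite of $m$ maps of the form $\id\otimes I\otimes\id$.
By Lemma~\ref{lem: cone}, each of these has a cone of the form $A\otimes F\otimes B$, which is contracted by $\id\otimes h\otimes\id$.
\end{proof}

\begin{rmk}
\label{rmk: blocks}
The deformation retraction of \cite{GRW} can be read off from $h$.
For $e\in F_\sL$, write $he=Ke+fPe$ with $Ke\in F_\sL$ and $Pe\in N$.
Up to signs, $P$ and $K$ are their maps $\mathbb P$ and $\mathbb K$.
The identities $PQ=-Q_\perp P$, $PI=\id$, and $QK+KQ=\id-IP$ are matrix entries of the single equation $Qh+hQ=\id$.
\end{rmk}

\begin{rmk}
\label{rmk: collar}
One may let $M$ be any manifold with boundary, and require the product form \eqref{eq: Q}--\eqref{eq: pairing} only on a collar $[0,\epsilon)\times\del M$, as in \cite[\S2]{GRW}.
The proofs of Theorem~\ref{thm: weiss} and Theorem~\ref{thm: general}(1) never use the product form.
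Theorem~\ref{thm: general}(2) holds for the restriction of $\Obs^\star_{\sE,\sL}$ to the collar, with $\epsilon$ in place of $\infty$ throughout.
\end{rmk}

\section{Application to abelian CS/WZW}
\label{sec: apps}

Let $M_\del=\Sigma$ be a Riemann surface, and let $\fA$ be a finite-dimensional complex vector space with a nondegenerate symmetric form $\kappa$.
The gauge group $U(1)$ corresponds to $\fA=\mathbb C$.
Take
\[
\sE_\del=\Omega^\bullet_\Sigma\otimes\fA[1],\qquad Q_\del=-\dd,\qquad
\ip{a,b}_\del=(-1)^{|a|}\int_\Sigma\kappa(a\wedge b).
\]
Let $L$ consist of the forms of type $(1,\bullet)$, and $L^\perp$ of those of type $(0,\bullet)$.
Both are isotropic, and $Q_\del$ preserves $\sL$.

\begin{proof}[Proof of Theorem~\ref{thm: model}]
Identify the field $u+\dt\,v$ with the form $u-\dt\wedge v$ on $M$.
Then $\sE$ is the Chern-Simons complex $\Omega^\bullet_M\otimes\fA[1]$, with pairing $(-1)^{|e_1|}\int_M\kappa(e_1\wedge e_2)$, and $\sE_\sL$ imposes the chiral WZW boundary condition.
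So $\Obs^\q_\sE=\Obs^\q_{CS}$ and $\Obs^\q_{\sE,\sL}=\Obs^\q_{CS/WZW}$.

On the boundary, $Q_\perp=-\delbar$ and $\Qrel=-\del$.
Hence $\sL^\perp_c[-1]$ is the Dolbeault complex $(\Omega^{0,\bullet}_c\otimes\fA,\delbar)$.
By Remark~\ref{rmk: mu}, its skew-symmetric pairing is determined by
\[
\mu(a,b)=-\int_\Sigma\kappa(a\wedge\del b),\qquad
a\in\Omega^{0,0}_c\otimes\fA,\quad b\in\Omega^{0,1}_c\otimes\fA .
\]
This is the Kac-Moody cocycle that defines the chiral currents, so $\Obs^\q_\sL=\Cur^\q_{WZW}$.
Now apply Theorem~\ref{thm: general}.
\end{proof}

\end{document}
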